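# Higher-order Chen–Stein inequalities from Poisson laws with a complex parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Méliot, Nikeghbali and Visentin bounded the total variation error of mod-Poisson approximation schemes, uniformly in the order of the scheme. We prove their theorem in a few lines. The Poisson law with complex parameter $\zeta$ has norm exactly $e^{|\zeta|-\operatorname{Re}\zeta}$. The correction terms of the scheme are its derivatives in $\zeta$, so Cauchy's estimate bounds them all. The proof replaces the constant $D=4$ of the theorem by any $D>e^{-1/2}$. We also show that the theorem is false for $D\le e^{-1/2}$.

## 1. Introduction

### The theorem

For a summable complex sequence $a=(a(k))_{k\in\mathbb Z}$, write
$$\|a\|=\sum_k|a(k)|,\qquad \widehat a(z)=\sum_k a(k)z^k\quad(|z|=1).$$
The function $\widehat a$ determines $a$. We put $d_{\rm TV}(a,a')=\frac12\|a-a'\|$.

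Let $\lambda,\tau>0$, and let $\mu$ be a summable sequence such that
$$\widehat\mu(z)=e^{\lambda(z-1)}\Big(1+\sum_{s\ge2}b_s(z-1)^s\Big),\qquad |b_s|\le\Big(\frac{\tau}{\sqrt s}\Big)^{s}.\tag{H}$$
The *approximation scheme of order $r\ge1$* is the sequence $\nu^{(r)}$ defined by
$$\widehat{\nu}^{(r)}(z)=e^{\lambda(z-1)}\Big(1+\sum_{s=2}^r b_s(z-1)^s\Big).$$

The main result of [MNV] is the following.

> **Theorem A of [MNV].** There are universal constants $C,D$ with the following property. If a probability law $\mu$ satisfies (H) and $\varepsilon=D\tau/\sqrt\lambda<1$, then $d_{\rm TV}(\mu,\nu^{(r)})\le C\varepsilon^{r+1}$ for all $r\ge1$. One can take $D=4$ and $C=570$.

Theorems B and C of [MNV] apply it to sums of independent Bernoulli variables and to dependent models. We prove the following stronger form.

**Theorem 1.** *Put*
$$c_s=\frac{s!\,e^{s/2}}{s^s},\qquad C(D)=\frac12\sum_{s\ge2}\frac{c_s}{D^{s}}.$$
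*Then $C(4)\le\frac14$, and $C(D)$ is finite for every $D>e^{-1/2}$. For any such $D$, if a summable sequence $\mu$ satisfies* (H) *and $\varepsilon=D\tau/\sqrt\lambda\le1$, then*
$$d_{\rm TV}(\mu,\nu^{(r)})\le C(D)\,\varepsilon^{r+1}\qquad\text{for all } r\ge1.$$

### Previously known arguments

Let $u_s$ be the sequence with $\widehat u_s(z)=(z-1)^se^{\lambda(z-1)}$. The whole difficulty is to bound $\|u_s\|$ with the right dependence on both $s$ and $\lambda$.

The proof in [MNV, Sections 3–5] uses Fourier inversion, three truncations, estimates for incomplete Hermite integrals, and Riemann sums. Two classical estimates, not used there, give much shorter proofs. They are the simplest earlier routes I know.

* **Orthogonality.** The ratio of $u_s$ to the Poisson law is a Charlier polynomial. The orthogonality relations give its second moment, and Cauchy–Schwarz then gives $\|u_s\|\le\sqrt{s!/\lambda^s}$. See Zacharovas and Hwang [ZH, §§2.1–2.2]. This yields Theorem A for all $D>e^{-1/2}$. In §2.4 they also prove an all-order bound that covers Bernoulli sums.

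* **Splitting.** One writes $u_s$ as the $s$-th convolution power of the first difference of the Poisson law with parameter $\lambda/s$, and uses submultiplicativity of the norm. Bounding the first difference by the Chen–Stein identity, the Poisson variance and Cauchy–Schwarz gives $\|u_s\|\le(s/\lambda)^{s/2}$. A sharp bound on the largest Poisson probability improves this to $(2s/(e\lambda))^{s/2}$. See [Ro], and [ČJ, Lemma 1], where it is derived from [BHJ, Proposition A.2.7]. This yields Theorem A for $D>\sqrt{2/e}$.

### What is new

**The proof.** Both classical routes analyse the entries of a Poisson difference. They then need a further structure, orthogonal polynomials or convolution factorisation, to reach all orders.

The proof in Section 2 needs neither step. It computes no entry of $u_s$ and no moment. It uses only the exponential series, the nonnegativity of one square, and Cauchy's estimate. The same inequality and the same estimate also verify (H) in the applications, a step that every route needs. Theorems A, B and C thus follow from a single device.

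The splitting argument is also short. Compared with it, the gains are fewer ingredients and the full range of $D$. Compared with orthogonality, the gain is in simplicity only: that bound on $\|u_s\|$ is smaller than ours by a factor asymptotic to $(2\pi s)^{1/4}$.

**Two complements.** Section 3 removes a factor of order $\lambda$ from the remainder in Theorem C of [MNV]. Section 4 shows that Theorem A holds with some finite $C$ *only if* $D>e^{-1/2}$. The proof of Theorem 1 uses neither section.

Bounding the derivatives of a semigroup through complex time is a standard idea in operator theory; see [Ne] for related work on power-bounded operators. Complex Poisson parameters are also the basis of analytic depoissonization [JS]. I have not seen this idea used to prove Theorem A, nor have I seen the necessity of $D>e^{-1/2}$ stated.

## 2. Proof of Theorem 1

For every $\zeta\in\mathbb C$ and $\lambda>0$,
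$$|\zeta|-\operatorname{Re}\zeta\le\frac{|\zeta-\lambda|^2}{2\lambda},\tag{1}$$
because the right side minus the left side equals $(|\zeta|-\lambda)^2/(2\lambda)$.

Let $P_\zeta(k)=e^{-\zeta}\zeta^k/k!$ for $k\ge0$. On the circle $|\zeta-\lambda|=\sqrt{s\lambda}$, inequality (1) gives
$$\|P_\zeta\|=e^{|\zeta|-\operatorname{Re}\zeta}\le e^{s/2}.$$

Since $\widehat P_\zeta(z)=e^{\zeta(z-1)}$, the number $u_s(k)$ is the $s$-th derivative of the entire function $\zeta\mapsto P_\zeta(k)$ at $\zeta=\lambda$. By Cauchy's formula,
$$u_s(k)=\frac{s!}{2\pi i}\oint_{|\zeta-\lambda|=\sqrt{s\lambda}}\frac{P_\zeta(k)}{(\zeta-\lambda)^{s+1}}\,d\zeta .$$
Taking absolute values and summing over $k$ gives $\|u_s\|\le s!\,e^{s/2}(s\lambda)^{-s/2}$. By (H), therefore,
$$\|b_su_s\|\le c_s\Big(\frac{\tau}{\sqrt\lambda}\Big)^s=\frac{c_s}{D^s}\,\varepsilon^s .$$

The ratio $c_{s+1}/c_s=\sqrt e\,(1+1/s)^{-s}$ tends to $e^{-1/2}$, so $C(D)<\infty$ for $D>e^{-1/2}$. Hence $\sum_{s>r}b_su_s$ converges in norm. Its sum is $\mu-\nu^{(r)}$, because the two have the same generating function. As $\varepsilon\le1$,
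$$d_{\rm TV}(\mu,\nu^{(r)})\le\frac12\sum_{s>r}\frac{c_s}{D^s}\,\varepsilon^s\le C(D)\,\varepsilon^{r+1}.$$

Finally, $s!\le s^s$ gives $c_s\le2^s$, so $C(4)\le\frac12\sum_{s\ge2}2^{-s}=\frac14$. ∎

This completes the proof of Theorem A of [MNV].

**Remark.** We have $c_2=e/2$, and $c_{s+1}/c_s\le4\sqrt e/9<3/4$ for $s\ge2$. Summing a geometric series gives
$$C(D)\le\frac{e}{D(4D-3)}\qquad(D>3/4).$$
So $(C,D)=(570,4)$ may be replaced by $(e/52,\,4)$ or by $(e,\,1)$.

## 3. Theorems B and C

Let $(a_i)$ be a finite or countable real family with $\sigma^2=\sum_i a_i^2<\infty$. Define the entire function
$$E(v)=\prod_i(1+a_iv)e^{-a_iv}=1+\sum_{s\ge2}b_sv^s.$$
The inequality $t\le e^{t-1}$, followed by (1) with $\lambda=1$ and $\zeta=1+v$, gives
$$|(1+v)e^{-v}|\le e^{|1+v|-\operatorname{Re}(1+v)}\le e^{|v|^2/2}.$$
If $\sigma>0$, it follows that $|E(v)|\le e^{s/2}$ on the circle $|v|=\sqrt s/\sigma$. Cauchy's estimate then yields
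$$|b_s|\le\Big(\frac{\sqrt e\,\sigma}{\sqrt s}\Big)^s.\tag{2}$$
This coefficient bound is known; see [Sh] and [MNV, §2.1].

For $\lambda>0$, let $\mu_*$ be the sequence of Taylor coefficients of the entire function $e^{\lambda(z-1)}E(z-1)$. It is summable, and by (2) it satisfies (H) with $\tau=\sqrt e\,\sigma$. Let $\nu_*^{(r)}$ be its scheme of order $r\ge1$. For the rest of this section, assume
$$D>e^{-1/2},\qquad \eta:=\frac{D\sqrt e\,\sigma}{\sqrt\lambda}\le1.$$
Theorem 1 gives
$$d_{\rm TV}(\mu_*,\nu_*^{(r)})\le C(D)\,\eta^{r+1}.\tag{3}$$
If $\sigma=0$, both sides of (3) vanish.

**Corollary 2 (Theorem B of [MNV]).** *Let $\mu$ be the law of a sum of independent Bernoulli variables with parameters $p_1,\dots,p_n$. With $\lambda=\sum p_i$ and $\sigma^2=\sum p_i^2$,*
$$d_{\rm TV}(\mu,\nu^{(r)})\le C(D)\,\eta^{r+1}.$$

*Proof.* Take $a_i=p_i$. Then $\widehat\mu(z)=\prod_i(1+p_i(z-1))=e^{\lambda(z-1)}E(z-1)$. So $\mu=\mu_*$, and (3) applies. ∎

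**Corollary 3 (Theorem C of [MNV], strengthened).** *Let $\mu$ be the law of a nonnegative integer-valued variable $X$. Suppose that, for some $\rho>1$ and $\delta\ge0$,*
$$\big|\mathbb E[w^X]\,e^{-\lambda(w-1)}-E(w-1)\big|\le\delta\qquad\text{for all }|w|<\rho.$$
*Then*
$$d_{\rm TV}(\mu,\nu_*^{(r)})\le C(D)\,\eta^{r+1}+\frac{\delta\rho}{2(\rho-1)}.$$

*Proof.* Write the function inside the absolute value as $\sum_{k\ge0}g_kw^k$. Cauchy's estimate gives $|g_k|\le\delta\rho^{-k}$. We have
$$\widehat\mu(z)-\widehat\mu_*(z)=\sum_{k\ge0}g_k\,z^ke^{\lambda(z-1)},$$
and each $z^ke^{\lambda(z-1)}$ is the generating function of a probability law. Hence $\|\mu-\mu_*\|\le\sum_k|g_k|\le\delta\rho/(\rho-1)$. Combine this with (3). ∎

In [MNV] the last term is $\delta\big(\frac{\rho}{\rho-1}+\lambda\big)$. To obtain the rate $O(\lambda^{-(r+1)/2})$, it now suffices that $\delta=O(\lambda^{-(r+1)/2})$, in place of $\delta=O(\lambda^{-(r+3)/2})$. (The hypothesis of their Theorem C is printed with $e^w-1$ in the exponent. We read $w-1$, as in their definition of Bernoulli asymptotics.)

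## 4. The range of $D$ is optimal

**Theorem 4.** *If $0<D\le e^{-1/2}$, then Theorem A fails for every finite $C$, even for binomial laws.*

The idea is that suitably rescaled schemes have Fourier transforms tending to a discontinuous function, so their norms cannot stay bounded.

*Proof.* Suppose some finite $C$ works, and put $K=1+2C$. For $n\ge2$, consider the binomial law with parameters $n$ and $p=1-1/n$. By (2), it satisfies (H) with $\lambda=np$ and $\tau=p\sqrt{en}$. Thus $\varepsilon=D\sqrt{ep}<1$, and its schemes satisfy
$$\|\nu_n^{(r)}\|\le K\qquad\text{for all }n\ge2,\ r\ge1.\tag{4}$$

*Step 1: a closed class of functions.* For a complex measure $\kappa$ on $\mathbb R$, write $\mathcal F\kappa(y)=\int e^{ixy}\,d\kappa(x)$, and use the same notation for integrable functions. Let $\mathcal B$ be the set of functions equal almost everywhere to $\mathcal F\kappa$ for some $\kappa$ of total variation norm at most $K$.

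The set $\mathcal B$ is closed under almost everywhere limits. Indeed, suppose that $\mathcal F\kappa_j\to f$ almost everywhere and $\|\kappa_j\|\le K$. Along a subsequence, $\kappa_j$ converges weak-$*$ in $C_0(\mathbb R)^*$ to some $\kappa$ with $\|\kappa\|\le K$. For $\phi\in L^1(\mathbb R)$ we have $\mathcal F\phi\in C_0(\mathbb R)$. Dominated convergence and Fubini's theorem therefore give
$$\int\phi f=\lim_j\int\mathcal F\phi\,d\kappa_j=\int\mathcal F\phi\,d\kappa=\int\phi\,\mathcal F\kappa .$$
So $f=\mathcal F\kappa$ almost everywhere.

*Step 2: the limit $n\to\infty$.* Fix $m\ge1$ and put $h=\sqrt{2m/n}$. Let $b_{s,n}$ be the coefficients in (H) for the binomial law above, with $b_{0,n}=1$ and $b_{1,n}=0$. The image of $\nu_n^{(2m)}$ under $k\mapsto h(k-\lambda)$ has Fourier transform
$$f_{n,m}(y)=e^{\lambda(e^{ihy}-1-ihy)}\sum_{s=0}^{2m}\frac{b_{s,n}}{n^{s/2}}\Big(\sqrt n\,(e^{ihy}-1)\Big)^s.$$
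By (4), $f_{n,m}\in\mathcal B$.

As $n\to\infty$, the exponential factor tends to $e^{-my^2}$, and $\sqrt n\,(e^{ihy}-1)\to iy\sqrt{2m}$. Moreover,
$$\sum_{s\ge0}\frac{b_{s,n}}{n^{s/2}}\,v^s=\Big[\Big(1+\frac{pv}{\sqrt n}\Big)e^{-pv/\sqrt n}\Big]^n\longrightarrow e^{-v^2/2}$$
locally uniformly on $\mathbb C$, so each Taylor coefficient converges. Hence $f_{n,m}$ converges pointwise to
$$f_m(y)=e^{-my^2}\sum_{j=0}^m\frac{(my^2)^j}{j!}=\mathbb P\big(\mathrm{Poisson}(my^2)\le m\big).$$
By Step 1, $f_m\in\mathcal B$.

*Step 3: the limit $m\to\infty$.* By Chebyshev's inequality, $f_m(y)\to1$ for $|y|<1$ and $f_m(y)\to0$ for $|y|>1$. By Step 1 again, the indicator of $[-1,1]$ lies in $\mathcal B$. It then agrees almost everywhere with a continuous function, which is impossible. ∎

By Theorems 1 and 4, Theorem A holds with a finite universal constant $C$ **if and only if $D>e^{-1/2}$**. Likewise, the factor $4\sqrt e$ in Theorem B of [MNV] can be replaced by any number greater than $1$, with a suitable finite $C$, but not by $1$.

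## References

[BHJ] A. D. Barbour, L. Holst and S. Janson, *Poisson Approximation*, Oxford University Press, 1992.

[ČJ] V. Čekanavičius and S. Jokubauskienė, *Multidimensional compound Poisson approximations for symmetric distributions*, arXiv:2601.16554 (2026).

[JS] P. Jacquet and W. Szpankowski, *Analytical depoissonization and its applications*, Theoret. Comput. Sci. 201 (1998), 1–62.

[MNV] P.-L. Méliot, A. Nikeghbali and G. Visentin, *Mod-Poisson approximation schemes and higher-order Chen–Stein inequalities*, arXiv:2210.13818 (2022).

[Ne] O. Nevanlinna, *On the growth of the resolvent operators for power bounded operators*, Banach Center Publ. 38 (1997), 247–264.

[Ro] B. Roos, *Sharp constants in the Poisson approximation*, Statist. Probab. Lett. 52 (2001), 155–168.

[Sh] S. Ya. Shorgin, *Approximation of a generalized binomial distribution*, Theory Probab. Appl. 22 (1977), 846–850.

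[ZH] V. Zacharovas and H.-K. Hwang, *A Charlier–Parseval approach to Poisson approximation and its applications*, Lith. Math. J. 50 (2010), 88–119; arXiv:0810.4756.
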